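\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spinc}{\Spin^c}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\su}{\mathfrak{su}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of $L^p$ compactness for the Seiberg--Witten equations in dimension 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed 8-manifold with a $\Spinc$-structure, Fine and Ghosh introduced Seiberg--Witten equations for a connection $A$, a spinor $\phi$ and a 3-form $\beta$. They showed that a sequence of solutions has a subsequence converging modulo gauge if, for some $p>8$, either $\beta$ is bounded in $L^p$, or $\phi$ and the harmonic part of $\beta$ are. We give a simpler proof of this theorem. The classical formula for $D_A^2$, paired with $|\phi|^{p-4}\phi$, shows that the first hypothesis implies the second. The second gives compactness through linear elliptic estimates and H\"older's inequality. We need no Weitzenb\"ock formula for the perturbed Dirac operator, no maximum principle and no Moser iteration. The proof applies equally to an arbitrary linear coupling of $\beta$ to the Dirac operator, and in other dimensions.
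\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented Riemannian 8-manifold with a $\Spinc$-structure. The purpose of this note is to give a short proof of the main compactness result of Fine and Ghosh \cite[Theorem~5.8]{FG} for their Seiberg--Witten equations on $M$.

Our notation is that of \cite{FG}. The spin bundle is $S=S_+\oplus S_-$, and $c$ denotes Clifford multiplication by forms. A unitary connection $A$ in the line bundle of the $\Spinc$-structure gives a unitary connection $\nabla_A$ in $S$, for which $c$ is parallel. Its Dirac operator obeys the Schr\"odinger--Lichnerowicz formula \cite{Friedrich}
\begin{equation}
D_A^2=\nabla_A^*\nabla_A+\frac s4+\frac12c(F_A),
\label{SL}
\end{equation}
where $s$ is the scalar curvature. For $\phi\in S_+$, put $E_\phi=\langle\,\cdot\,,\phi\rangle\phi-\frac18|\phi|^2$. This lies in $i\su(S_+)$, which $c$ identifies with $i\Lambda^2\oplus\Lambda^4_+$, and the corresponding form is written $q(\phi)=q(\phi)_2+q(\phi)_4$. All we will use about $q$ is that it is quadratic and that
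\begin{equation}
c(q(\phi))\phi=\tfrac78|\phi|^2\phi.
\label{q-positive}
\end{equation}
Finally, $\gamma_h$ is the harmonic part of a form $\gamma$. Harmonic forms make up a finite dimensional space, on which we fix any norm.

\begin{definition}[\cite{FG}]
The 8-dimensional Seiberg--Witten equations, for a smooth connection $A$, real 3-form $\beta$ and spinor $\phi\in\Gamma(S_+)$, are
\begin{align}
D_A\phi+(1+i)c(\beta)\phi&=0,\label{Dirac}\\
F_A+2i\diff^*\beta+2\diff^+\beta&=q(\phi).\label{curvature}
\end{align}
A gauge transformation $f\colon M\to S^1$ sends $(A,\beta,\phi)$ to $(A+2f^{-1}\diff f,\,\beta,\,f^{-1}\phi)$.
\end{definition}

\begin{theorem}[Fine--Ghosh]\label{main}
Let $(A_j,\beta_j,\phi_j)$ be a sequence of solutions of \eqref{Dirac} and \eqref{curvature}. Assume that, for some $p>8$, either
\begin{enumerate}
\item $\|\beta_j\|_{L^p}$ is bounded; or
\item $\|\phi_j\|_{L^p}$ and $\|(\beta_j)_h\|$ are bounded.
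\end{enumerate}
Then, after gauge transformations, a subsequence converges in $C^\infty$.
\end{theorem}

To explain the proof, it helps to recall dimension 4. There $D_A\phi=0$, and the curvature equation turns \eqref{SL} into a differential inequality for $|\phi|^2$. Integrating it gives Witten's $L^4$ bound \cite{Witten}, whilst the maximum principle gives the $C^0$ bound of Kronheimer and Mrowka \cite{KM}.

In dimension 8, substituting the equations into \eqref{SL} produces derivatives of $\beta$, over which we have no control. Fine and Ghosh make these cancel at each point. They prove a Weitzenb\"ock formula for $D_A+(1+i)c(\beta)$, extending one of Bismut \cite{Bismut}, which involves a new connection $\nabla_{A,\beta}$ and whose remainder matches the coefficients in \eqref{curvature} \cite[Propositions~4.2 and~4.8]{FG}. They then bound $\phi$ in $C^0$ by the maximum principle and by Moser iteration, bound $\beta$ in $C^0$ by way of a Green's operator, and bootstrap the three fields in turn \cite[Lemma~5.3--Theorem~5.8]{FG}.

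Our first observation is that the cancellation is unnecessary. If \eqref{SL} is paired with $|\phi|^{p-4}\phi$ and integrated, each derivative of $\beta$ can be moved onto the spinor. The errors all have size $|\beta||\phi|^{p-3}|\nabla_A\phi|$ and can be absorbed, leaving
\[
\|\phi\|_{L^p}\leq C\left(1+\|\beta\|_{L^p}\right).
\]
The second observation is that this is enough, with no need to iterate towards $C^0$. In Coulomb gauge the three fields together solve one elliptic equation with quadratic right-hand side. For such an equation, an $L^p$ bound with $p$ above the dimension controls every derivative.

In short: \emph{the theorem depends only on ellipticity modulo gauge and on the sign in \eqref{q-positive}.}

The individual techniques have precedents. Furuta and Matsuo \cite[\S2.1]{FM} pair \eqref{SL} with $|\phi|^2\phi$ on a 4-manifold, keeping the term in $D_A\phi$ as we do. Powers of $|\phi|$ are also the test functions in the Moser iteration of \cite[Proposition~5.6]{FG}, and the case $p=6$ of the inequality above is in effect derived there, from the modified Weitzenb\"ock formula. Our Lemmas~\ref{T} and~\ref{forms} are counterparts of \cite[Proposition~3.2 and Lemma~5.5]{FG}, combined with the usual gauge fixing of \cite{KM}. Lemma~\ref{quadratic} is a standard subcritical interpolation argument. All of these are proved below, and no result of \cite{FG} is used.

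In later work, Ghosh constructs solutions, including non-compact families related to harmonic forms \cite{Ghosh1}, and studies a related system on almost Hermitian manifolds, again by means of the modified Weitzenb\"ock formula \cite{Ghosh2}. We know of no proof of Theorem~\ref{main} other than the original one. We should add that the modified formula has further uses in \cite{FG}, namely $\epsilon$-regularity and an energy identity, which this note does not address.

The plan is as follows. In \S\ref{ellipticity} we set up the linear theory. In \S\ref{estimates} we prove three estimates and deduce Theorem~\ref{main}. The last section, which is not needed for the theorem, treats other coefficients and dimensions.

\section{Ellipticity}\label{ellipticity}

Besides \eqref{SL} and the Hodge decomposition, we use the following textbook facts on a closed $n$-manifold (see, for example, the appendix of \cite{Besse}). Here $1<r<\infty$, and the Sobolev norms $L^r_k$ are defined with fixed connections.
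\begin{itemize}
\item If $P$ is a first-order linear elliptic operator with smooth coefficients and $k\geq0$, then
\begin{equation}
\|u\|_{L^r_{k+1}}\leq C\left(\|Pu\|_{L^r_k}+\|u\|_{L^r}\right).
\label{elliptic-estimate}
\end{equation}
The last term can be omitted when $u$ is $L^2$-orthogonal to $\ker P$.
\item There is a continuous embedding $L^r_1\subset L^{2r}$ when $2r\geq n$. When $r>n$ and $k\geq1$, there is a continuous embedding $L^r_k\subset C^{k-1}$, and multiplication $L^r_k\times L^r_k\to L^r_k$ is bounded.
\end{itemize}

Return to $n=8$. Fix a connection $A_0$ and write $A=A_0+ia$, with $a$ a real 1-form. Define
\begin{gather*}
T\colon\Omega^1\oplus\Omega^3\to\Omega^0\oplus\Omega^2\oplus\Omega^4_+,\\
T(a,\beta)=\left(\diff^*a,\ \diff a+2\diff^*\beta,\ 2\sqrt2\,\diff^+\beta\right).
\end{gather*}
When $\diff^*a=0$, equations \eqref{curvature} and \eqref{Dirac} become
\begin{align}
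T(a,\beta)&=\left(0,\ iF_{A_0}-iq(\phi)_2,\ \sqrt2\,q(\phi)_4\right),\label{gauged-curvature}\\
D_{A_0}\phi&=-\tfrac i2c(a)\phi-(1+i)c(\beta)\phi.\label{gauged-Dirac}
\end{align}

\begin{lemma}\label{T}
The operator $T$ is elliptic, and $T(a,\beta)=0$ exactly when $a$ and $\beta$ are harmonic.
\end{lemma}

\begin{proof}
The forms $\diff a$ and $\diff^*\beta$ are $L^2$-orthogonal. Also $\int\diff\beta\wedge\diff\beta=0$, so that $2\|\diff^+\beta\|_{L^2}^2=\|\diff\beta\|_{L^2}^2$. Hence
\[
\|T(a,\beta)\|_{L^2}^2=\|\diff^*a\|_{L^2}^2+\|\diff a\|_{L^2}^2+4\|\diff^*\beta\|_{L^2}^2+4\|\diff\beta\|_{L^2}^2.
\]
In other words $T^*T=\Delta\oplus4\Delta$, where $\Delta$ is the Hodge Laplacian. This identifies the kernel and shows that the symbol of $T$ is injective. It is then invertible, because the ranks agree: $8+56=1+28+35$.
\end{proof}

\section{A priori estimates}\label{estimates}

Constants $C$ may depend on $p$ and on the background data, but not on the solution. We start by bounding $\phi$ in terms of $\beta$.

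\begin{proposition}\label{spinor}
Let $4<p<\infty$. Every solution of \eqref{Dirac} and \eqref{curvature} satisfies
\[
\|\phi\|_{L^p}\leq C\left(1+\|\beta\|_{L^p}\right).
\]
\end{proposition}

\begin{proof}
Write $\nabla=\nabla_A$, and $(\cdot,\cdot)$ for the real part of the $L^2$ inner product. Put $w=|\phi|^{p-4}$ and $\psi=w\phi$. Since $p>4$, the spinor $\psi$ is $C^1$, with $\nabla\psi=0$ at the zeros of $\phi$. Elsewhere,
\[
\nabla\psi=w\nabla\phi+(p-4)w\,\diff|\phi|\otimes\frac{\phi}{|\phi|},
\qquad
\diff|\phi|=\frac{\re\langle\nabla\phi,\phi\rangle}{|\phi|}.
\]
So at every point
\begin{equation}
\re\langle\nabla\phi,\nabla\psi\rangle\geq w|\nabla\phi|^2,
\qquad
|\nabla\psi|\leq(p-3)w|\nabla\phi|.
\label{test}
\end{equation}

Set $R\beta=i\diff^*\beta+\diff^+\beta$. By \eqref{curvature} and \eqref{q-positive}, we have $\frac12c(F_A)\phi=\frac7{16}|\phi|^2\phi-c(R\beta)\phi$. Now apply \eqref{SL} to $\phi$, pair with $\psi$ and integrate by parts. Using the first inequality in \eqref{test}, we obtain
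\begin{equation}
\int w|\nabla\phi|^2+\frac7{16}\int|\phi|^p
\leq
(D_A\phi,D_A\psi)+(c(R\beta)\phi,\psi)-\frac14\int s|\phi|^{p-2}.
\label{paired}
\end{equation}

We claim that the first two terms on the right are at most $C\int w|\beta||\phi||\nabla\phi|$. For the first, $|D_A\phi|\leq C|\beta||\phi|$ by \eqref{Dirac}, and $|D_A\psi|\leq Cw|\nabla\phi|$ by \eqref{test}. For the second, take a local orthonormal frame $e_k$. Then $c(R\beta)=\sum\sigma_k(\nabla_k\beta)$, where
\[
\sigma_k(\beta)=c\left(-i\,e_k\lrcorner\,\beta+(e_k\wedge\beta)^+\right).
\]
The vector field $X=\sum\re\langle\sigma_k(\beta)\phi,\psi\rangle e_k$ is independent of the frame. Clifford multiplication is parallel, so
\[
\dv X=\re\langle c(R\beta)\phi,\psi\rangle
+\sum_k\re\Big(\langle\sigma_k(\beta)\nabla_k\phi,\psi\rangle+\langle\sigma_k(\beta)\phi,\nabla_k\psi\rangle\Big).
\]
By \eqref{test} the last sum is at most $Cw|\beta||\phi||\nabla\phi|$ in absolute value. Since $\int\dv X=0$, the claim follows.

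Finally,
\[
Cw|\beta||\phi||\nabla\phi|\leq w|\nabla\phi|^2+\tfrac14C^2|\beta|^2|\phi|^{p-2}.
\]
The gradient term is absorbed by the left-hand side of \eqref{paired}, and H\"older's inequality gives
\[
\|\phi\|_{L^p}^p\leq C\int\left(1+|\beta|^2\right)|\phi|^{p-2}
\leq C\left(1+\|\beta\|_{L^p}^2\right)\|\phi\|_{L^p}^{p-2}.\qedhere
\]
\end{proof}

Next we go the other way, and bound $a$ and $\beta$ together in terms of $\phi$.

\begin{lemma}\label{forms}
Let $8\leq p<\infty$. Every solution of \eqref{curvature} is gauge equivalent to one with $\diff^*a=0$ and
\[
\|(a,\beta)\|_{L^p}\leq C\left(1+\|\phi\|_{L^p}^2+\|\beta_h\|\right).
\]
\end{lemma}

\begin{proof}
A gauge transformation can add to $a$ any closed 1-form $\omega$ with periods in $4\pi\Z$: take $f=\exp(\frac i2\int\omega)$. We can therefore remove the exact part of $a$, and move $a_h$ into a fixed bounded fundamental domain for the lattice of harmonic 1-forms with such periods. Then $\diff^*a=0$ and $\|a_h\|\leq C$.

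By Lemma~\ref{T}, $v=(a-a_h,\beta-\beta_h)$ is orthogonal to $\ker T$, and $Tv=T(a,\beta)$. Sobolev embedding, \eqref{elliptic-estimate} and \eqref{gauged-curvature} now give
\[
\|v\|_{L^p}\leq C\|v\|_{L^{p/2}_1}\leq C\|T(a,\beta)\|_{L^{p/2}}\leq C\left(1+\|\phi\|_{L^p}^2\right).\qedhere
\]
\end{proof}

The last estimate involves no gauge theory.

\begin{lemma}\label{quadratic}
On a closed $n$-manifold, $n\geq2$, let $P$ be a first-order linear elliptic operator, $B$ a real-bilinear bundle map and $\eta$ a section, all smooth. Let $n<p<\infty$. Any set of smooth solutions of
\[
Pu=B(u,u)+\eta
\]
which is bounded in $L^p$ is bounded in $C^k$ for every $k$.
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on the $L^p$ bound and on $k$. Choose $r$ with $\max(n,p/2)<r<p$, so that $\theta=2-p/r$ lies in $(0,1)$. Since $|u|^{2r}\leq|u|^p\|u\|_{C^0}^{2r-p}$,
\[
\|B(u,u)\|_{L^r}\leq C\|u\|_{L^p}^{p/r}\|u\|_{C^0}^\theta\leq C\|u\|_{C^0}^\theta.
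\]
Sobolev embedding and \eqref{elliptic-estimate} then give
\[
\|u\|_{C^0}\leq C\|u\|_{L^r_1}\leq C\left(1+\|u\|_{C^0}^\theta\right).
\]
As $\theta<1$, this bounds $u$ in $C^0$, and hence in $L^r_1$. For $k\geq1$, Sobolev multiplication and \eqref{elliptic-estimate} give $\|u\|_{L^r_{k+1}}\leq C(1+\|u\|_{L^r_k}^2)$. By induction $u$ is bounded in every $L^r_k$, and so in every $C^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may take $p<\infty$. The first hypothesis implies the second: Proposition~\ref{spinor} bounds $\phi_j$ in $L^p$, and $\|(\beta_j)_h\|_{L^2}\leq\|\beta_j\|_{L^2}\leq C\|\beta_j\|_{L^p}$.

Assume the second hypothesis, which is gauge invariant. In the gauge of Lemma~\ref{forms}, the sections $u_j=(a_j,\beta_j,\phi_j)$ are bounded in $L^p$. They solve \eqref{gauged-curvature} and \eqref{gauged-Dirac}, which have the form $Pu=B(u,u)+\eta$ with $P=T\oplus D_{A_0}$. This operator is elliptic by Lemma~\ref{T}, so Lemma~\ref{quadratic} bounds $u_j$ in every $C^k$. The Arzel\`a--Ascoli theorem provides a subsequence converging in $C^\infty$.
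\end{proof}

\section{Other coefficients and other dimensions}\label{general}

Fine and Ghosh state their theorem in dimension 8 and remark that their methods work in every dimension. The proof above also extends, and here there are no dimension-dependent Clifford identities to check.

Let $M$ be a closed Riemannian $\Spinc$-manifold of dimension $n\geq4$. Let $W$ be $S$ when $n$ is odd, and one of $S_\pm$ when $n$ is even. For $\phi\in W$, let $E_\phi$ be the trace-free part of $\langle\,\cdot\,,\phi\rangle\phi$. Let $\beta$ range over real forms with components in a fixed set of degrees. Consider the equations
\begin{equation}
D_A\phi+\rho(\beta)\phi=0,
\qquad
c(F_A)+\mathcal R\beta=E_\phi\quad\text{on }W.
\label{general-equations}
\end{equation}
Here $\rho$ is any smooth real-linear bundle map with values in $\Hom(W,D_AW)$, where $D_AW$ stands for the spin bundle in which $D_A\phi$ takes its values, and $\mathcal R$ is a first-order linear operator with smooth coefficients and values in $i\su(W)$.

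\begin{proposition}\label{general-compactness}
Suppose that $T(a,\beta)=(\diff^*a,\ c(i\diff a)+\mathcal R\beta)$ is elliptic and that its kernel is the space of pairs of harmonic forms. Then Theorem~\ref{main} holds for \eqref{general-equations}, with $p>n$ in place of $p>8$.
\end{proposition}

\begin{proof}
Two things change in Proposition~\ref{spinor}. The constant $\frac7{16}$ becomes $\frac12(1-1/\rk W)$, which is still positive. The integration by parts gains a term from the zeroth-order part of $\mathcal R$ and the derivative of its symbol. The connection induced on $\End(W)$ does not depend on $A$, so this term is at most $C\int|\beta||\phi|^{p-2}\leq C\int(1+|\beta|^2)|\phi|^{p-2}$, and the conclusion is unaffected. The hypothesis on $T$ replaces Lemma~\ref{T}, and the proof of Lemma~\ref{forms} applies whenever $p\geq n$. The rest of \S\ref{estimates} is unchanged.
\end{proof}

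This covers the equations of \cite[Definitions~1.1 and~1.3]{FG} in all odd dimensions $n\geq5$ and all dimensions $n=4m$. There $a+\beta$ is an arbitrary odd form, of degree less than $2m$ when $n=4m$. Once $i\su(W)$ is identified with a bundle of even forms, $T$ is $\diff+\diff^*$ with each term multiplied by a non-zero constant, and with the top $\diff$ replaced by $\diff^+$ when $n=4m$. The computation in Lemma~\ref{T} shows that $T^*T$ acts in each degree as a combination of $\diff\diff^*$ and $\diff^*\diff$ with positive coefficients. So $T$ has injective symbol and the required kernel, and the ranks agree because $\sum(-1)^k\binom nk=0$. The equations of \cite{FG} in dimension $4m-2$ involve two spinors, and we do not treat them here.

\end{document}
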